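\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sch}{\mathcal S}
\newcommand{\pp}{\mathfrak p}
\newcommand{\vp}{\varpi}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tp}{{}^{\mathrm t}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Uncertainty principle, M\"obius inversion\\
and the fundamental lemma of Jacquet and Ye}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a uniqueness theorem for Kloosterman orbital
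integrals subject to a bound on the determinant on each side of the Fourier
transform. It is an induction on the rank, based on the uncertainty principle
in one variable.

From this theorem and a M\"obius inversion on lattices we derive the
fundamental lemma of Jacquet and Ye for every Hecke function, over every
non-archimedean local field. The case of the unit element is not assumed.
Beyond linear algebra and Fourier inversion, we quote only the Satake
isomorphism.
\end{abstract}

\section*{Introduction}

Throughout, $F$ is a non-archimedean local field, with no restriction on its
characteristic or its residual characteristic. We write $\OO$, $\pp=\vp\OO$ and
$v$ for its integers, maximal ideal and valuation, and put $q=\#\OO/\pp$,
$|x|=q^{-v(x)}$. Let $F_2$ be the unramified quadratic extension, $\OO_2$ its
integers, $K=\GL(n,\OO)$ and $K_2=\GL(n,\OO_2)$. Let $\HH$ and $\HH_2$ be the
complex spherical Hecke algebras of $\GL(n,F)$ and $\GL(n,F_2)$. Every Haar
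measure gives volume $1$ to the integral points.

The Satake transform (\cite{Sa}, \cite[Chapter V]{Mac}) is an isomorphism of
algebras
\[
\HH\longrightarrow\mathbb C[z_1^{\pm1},\dots,z_n^{\pm1}]^{\mathfrak S_n},
\qquad \phi\mapsto\tilde\phi .
\]
It sends the characteristic function of $K\diag(\vp I_j,I_{n-j})K$ to
$q^{j(n-j)/2}e_j(z)$, where $e_j$ is the $j$-th elementary symmetric polynomial.
Functions supported on $v(\det g)=d$ correspond to homogeneous elements of
degree $d$. The same holds for $\HH_2$, with $q^2$ in place of $q$. Base change
is the homomorphism $b:\HH_2\to\HH$ given by
\[
\widetilde{b(f)}(z_1,\dots,z_n)=\tilde f(z_1^2,\dots,z_n^2).
\]

Put $g^*=\tp\bar g$. Let $S$ be the set of $x\in\GL(n,F_2)$ with $x^*=x$, and
$H$ the group of $h\in\GL(n,F_2)$ with $hh^*=1$. For $f\in\HH_2$, define a
function $b'(f)$ on $S$ by
\[
b'(f)(gg^*)=\int_H f(gh)\,dh,
\]
and by $b'(f)(x)=0$ if $x$ is not of the form $gg^*$.

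Fix a character $\psi$ of $F$ which is trivial on $\OO$ but not on $\pp^{-1}$.
Let $N$ be the upper unitriangular group, with the characters
$\theta(u)=\psi(\sum_i u_{i,i+1})$ of $N(F)$ and
$\theta'(u)=\psi(\sum_i (u_{i,i+1}+\bar u_{i,i+1}))$ of $N(F_2)$. For
$a=\diag(a_1,\dots,a_n)\in\GL(n,F)$, put $\Delta_i=a_1\cdots a_i$ and
\begin{align*}
I(a,\phi)&=\int_{N(F)\times N(F)}\phi(\tp u_1au_2)\,
            \theta(u_1)\theta(u_2)\,du_1\,du_2,\\
J(a,\phi')&=\int_{N(F_2)}\phi'(u^*au)\,\theta'(u)\,du .
\end{align*}

\setcounter{theorem}{1}
\begin{theorem}
For every $f\in\HH_2$ and every diagonal $a\in\GL(n,F)$,
\[
I(a,b(f))=(-1)^{v(\Delta_1\cdots\Delta_{n-1})}J(a,b'(f)).
\]
\end{theorem}

Let $w_0$ be the antidiagonal permutation matrix. For a scalar $a\in F^\times$,
define $I(w_0a,\phi)$ and $J(w_0a,\phi')$ by the same formulas, the integrals
being taken modulo the stabilizer of $w_0a$.

\begin{theorem}
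For every $f\in\HH_2$ and every $a\in F^\times$,
\[
I(w_0a,b(f))=(-1)^{v(a)n(n-1)/2}J(w_0a,b'(f)).
\]
\end{theorem}

These identities go back to a conjecture of Jacquet and Ye \cite{JY}. In
positive characteristic, and for $f$ supported on integral matrices, they are
Theorems 4 and 5 of Ng\^o \cite{N2}, who had treated the unit element in
\cite{N1}. He obtains them from statements on perverse sheaves, which we neither
use nor reprove. Jacquet found another approach. He showed that the matching of
orbital integrals commutes with the Fourier transform \cite{J1}, deduced the
case of the unit element \cite{J2}, and then treated the whole Hecke algebra
\cite{J3}.

The shortest passage from the unit element to the Hecke algebra that we know of
is the recent one of Mao and Wan \cite{MW}, for $p$-adic fields with $p$ odd. It
takes as input the main results of \cite{J1} and \cite{J2}, the functional
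equation of Godement and Jacquet, and Hironaka's spherical transform and
functional equation for Hermitian matrices. It also gives Offen's extension
\cite{O} of Theorem 2 to all compactly supported $K_2$-invariant functions on
$S$, which we do not consider. Of these inputs we need only one formula from
\cite{J1}, and we prove it.

\bigskip

The text has two parts. The first makes no use of Hecke algebras. In Section 1
we regard $\gl(n,F)$ as the space of Hermitian matrices over $F\times F$, so
that $I$ and $J$ become two cases of one integral. To a formal sum $\Phi$ of a
function on $\gl(n,F)$ and a function on Hermitian matrices over $F_2$ we attach
a normalized orbital integral $\Omega_\Phi$, and the analogous integral
$\Omega^\vee_\Phi$ of its Fourier transform. The formula which relates them is
Jacquet's \cite{J1}. In Section 2 we deduce the following.

\setcounter{theorem}{0}
\begin{theorem}
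Suppose that $\Omega_\Phi(a)=0$ for $v(\det a)<d$ and that
$\Omega^\vee_\Phi(c)=0$ for $v(\det c)<-d$. If $\Omega_\Phi$ vanishes at
$\diag(\vp^{\lambda_1},\dots,\vp^{\lambda_n})$ whenever
$\lambda_1\le\dots\le\lambda_n$ and $\sum\lambda_i=d$, then $\Omega_\Phi=0$.
\end{theorem}

The idea that support conditions on both sides of the Fourier transform
determine a Kloosterman integral is due to Jacquet \cite{J2,J3}, and Theorem 1
should be regarded as a version of his principle. What we contribute is the
short induction in 2.2.

The second part contains the applications. In Section 3, Theorem 1 produces a
linear map $\beta:\HH_2\to\HH$ for which Theorem 2 holds with $\beta$ in place
of $b$. In Section 4 we show that $\beta=b$ by a divisibility argument, without
evaluating any further orbital integral. This is the other point where our proof
departs from earlier ones. It uses Tamagawa's identity \cite{T} and a Hermitian
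variant of it, both obtained by Weisner's cancellation for M\"obius functions
\cite{W}. Section 5 deduces Theorem 3 from Theorem 2, following Jacquet's method
for singular orbits \cite{J1,J4}.

\setcounter{theorem}{0}

\part{An uncertainty principle}

\section{Kloosterman integrals and the Fourier transform}

\subsection{Hermitian matrices}

Let $E$ be either $F\times F$, with the involution exchanging the factors, or
$F_2$. Write $\OO_E$ for $\OO\times\OO$ or $\OO_2$, and $\Tr r=r+\bar r$. Define
a character of $F^\times$ by
\[
\chi(x)=|x|\quad\text{if }E=F\times F,\qquad
\chi(x)=(-1)^{v(x)}|x|\quad\text{if }E=F_2 .
\]
In both cases $\chi(x)^2=|x|^2$, and $\chi(x)=|x|$ when $x$ is a norm.

Let $V_n=V_n(E)$ be the space of $x\in\gl(n,E)$ with $x^*=x$. For $E=F\times F$
we identify it with $\gl(n,F)$ by the first projection. The trace
$\OO_E\to\OO$ and the norm $\OO_E^\times\to\OO^\times$ are onto, also in residual
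characteristic $2$. Hence, by Gram--Schmidt, every invertible $x\in V_n$ can be
made diagonal by some $x\mapsto gxg^*$, and every $x\in V_n\cap\GL(n,\OO_E)$ is
of the form $kk^*$ with $k\in\GL(n,\OO_E)$. (For $E=F\times F$ both facts are
obvious.)

The lattice $\OO_E$ is self-dual for $\psi(\Tr r\bar r')$, and the lattice of
integral matrices in $V_n$ is self-dual for $\psi(\tr xy)$. For
$\Phi\in C_c^\infty(V_n)$ put
\[
\hat\Phi(y)=\int_{V_n}\Phi(x)\psi(-\tr xy)\,dx .
\]
Elements of $E^m$ are rows, and we write $M[r]=rMr^*$.

\begin{lemma}\label{gauss}
Let $M\in V_m$ be invertible and $Z\subset E^m$ compact. For every sufficiently
large $\OO_E$-lattice $L\subset E^m$ and all $z\in Z$,
\[
\int_L\psi\bigl(M[r]+\Tr(zr^*)\bigr)\,dr=\chi(\det M)^{-1}\psi(-M^{-1}[z]).
\]
\end{lemma}

\begin{proof}
Once $L$ contains $ZM^{-1}$, completing the square reduces us to $z=0$.
Replacing $(M,L)$ by $(gMg^*,Lg^{-1})$ divides both sides by $|\det gg^*|$. So
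we may assume that $M$ is diagonal, with entries $h$ of valuation $0$ or $-1$,
and that $L\supset\OO_E^m$.

For $r'\in\OO_E^mM^{-1}$ we have $M[r']\in\OO$. Averaging over the translations
by these $r'$ therefore restricts the integral to $\OO_E^m$. It becomes the
product of the integrals $\int_{\OO_E}\psi(hr\bar r)\,dr$. If $v(h)=0$, this
factor is $1$. If $v(h)=-1$, it is $q^{-2}(n_0-n_1)$, where $n_0$ counts the
elements of $\OO_E/\vp\OO_E$ of norm zero and $n_1$ those of any given nonzero
norm. We have $(n_0,n_1)=(2q-1,q-1)$ for $F\times F$ and $(1,q+1)$ for $F_2$. In
every case the factor is $\chi(h)^{-1}$.
\end{proof}

\subsection{The functions $\Omega_\Phi$ and $\Omega_\Phi^\vee$}

We identify diagonal matrices with their lists of entries. Put
$\theta_E(u)=\psi(\sum_i\Tr u_{i,i+1})$ for $u\in N(E)$. For
$\Phi\in C_c^\infty(V_n)$ and $a,c\in(F^\times)^n$, define
\begin{align*}
\Omega_\Phi(a)&=\prod_{i=1}^n\chi(a_i)^{n-i}
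   \int_{N(E)}\Phi(u^*au)\,\theta_E(u)\,du,\\
\Omega^\vee_\Phi(c)&=\prod_{i=2}^n\chi(c_i)^{i-1}
   \int_{N(E)}\hat\Phi(ucu^*)\,\theta_E(u)^{-1}\,du .
\end{align*}
The first integral is $I(a,\Phi)$ for $E=F\times F$ and $J(a,\Phi)$ for $E=F_2$.
The factor in front of it is $\chi(\Delta_1\cdots\Delta_{n-1})$.

For $j\ge i$, the minor of $u^*au$ on the rows $1,\dots,i$ and the columns
$1,\dots,i-1,j$ is
\begin{equation}\label{minor}
a_1\cdots a_i\,u_{ij}.
\end{equation}
So the first integrand has compact support. In the same way the products
$u_{ij}c_j\cdots c_n$, for $i<j$, are minors of $ucu^*$. Thus, when
$c_2,\dots,c_n$ are fixed, the second integrand has compact support in
$(c_1,u)\in F\times N(E)$. In particular $c_1\mapsto\Omega_\Phi^\vee(c)$ extends
to an element of $C_c^\infty(F)$.

We extend $\Phi\mapsto\Omega_\Phi$ and $\Phi\mapsto\Omega^\vee_\Phi$ by linearity
to
\[
\Sch_n=C_c^\infty(V_n(F\times F))\oplus C_c^\infty(V_n(F_2)).
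\]
Theorem 2 then says that $\Omega_\Phi=0$ for $\Phi=b(f)-b'(f)$.

\subsection{Lowering the rank, after Jacquet}

Let $n\ge2$ and $\Phi\in C_c^\infty(V_n)$. For $p\in F^\times$, $t\in F$ and
$C,D\in V_{n-1}$ with $D$ invertible, put
\begin{align*}
\Phi_p(C)&=\chi(p)^{n-1}\int_{E^{n-1}}
 \Phi\begin{pmatrix}p&pr\\ pr^*&C+pr^*r\end{pmatrix}\psi(\Tr r_1)\,dr,\\
\Gamma_\Phi(t,D)&=\chi(\det D)\int_{E^{n-1}}
 \hat\Phi\begin{pmatrix}t+D[r]&rD\\ Dr^*&D\end{pmatrix}\psi(-\Tr r_1)\,dr .
\end{align*}
When $p$ stays in a compact open subset of $F^\times$, the first integrand is
locally constant and compactly supported in $(p,r,C)$. Hence $p\mapsto\Phi_p$ is
a locally constant map from $F^\times$ to $C_c^\infty(V_{n-1})$. It vanishes for
large $|p|$.

\begin{lemma}\label{weil}
We have
\[
\int_F\Gamma_\Phi(t,D)\psi(pt)\,dt
 =\psi\bigl(p^{-1}(D^{-1})_{11}\bigr)\,\widehat{\Phi_p}(D).
\]
\end{lemma}

\begin{proof}
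Fix $p$ and $D$. Put $\epsilon=(1,0,\dots,0)\in E^{n-1}$ and
\[
\Psi(y)=\int_{V_{n-1}}\Phi\begin{pmatrix}p&y\\y^*&C\end{pmatrix}
        \psi(-\tr CD)\,dC .
\]
The integrand defining $\Gamma_\Phi(t,D)$ has compact support in $(t,r)$. So we
may restrict $r$ to any large lattice $L$ and integrate first in $t$. By Fourier
inversion in the upper left entry, the left side equals
\[
\chi(\det D)\int_L\int_{E^{n-1}}\Psi(y)\,
  \psi\bigl(-pD[r]-\Tr((yD+\epsilon)r^*)\bigr)\,dy\,dr .
\]
As $\Psi$ has compact support, we can exchange the integrals and apply Lemma
\ref{gauss} with $M=-pD$. We get
\[
\chi(p)^{1-n}\int\Psi(y)\,\psi\bigl(p^{-1}D^{-1}[yD+\epsilon]\bigr)\,dy .
\]
Now $D^{-1}[yD+\epsilon]=D[y]+\Tr y_1+(D^{-1})_{11}$. The substitution $y=pr$,
$dy=\chi(p)^{2n-2}dr$, gives
\[
\psi\bigl(p^{-1}(D^{-1})_{11}\bigr)\cdot
\chi(p)^{n-1}\int\Psi(pr)\,\psi(pD[r]+\Tr r_1)\,dr .
\]
The expression after the dot is $\widehat{\Phi_p}(D)$, by the definition of
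$\Phi_p$.
\end{proof}

For $\Phi\in\Sch_n$ we define $\Phi_p\in\Sch_{n-1}$ on each summand separately.

\begin{proposition}\label{descent}
For $\Phi\in\Sch_n$, $p\in F^\times$, and $a=(a_2,\dots,a_n)$,
$c=(c_2,\dots,c_n)$ in $(F^\times)^{n-1}$,
\begin{align}
\Omega_\Phi(p,a)&=\Omega_{\Phi_p}(a),\label{A}\\
\int_F\Omega^\vee_\Phi(t,c)\,\psi(pt)\,dt
  &=\psi\Bigl(\frac1{pc_2}\Bigr)\,\Omega^\vee_{\Phi_p}(c).\label{B}
\end{align}
\end{proposition}

\begin{proof}
By linearity we may take $\Phi$ in one summand. For \eqref{A}, write
$u=\left(\begin{smallmatrix}1&r\\0&u'\end{smallmatrix}\right)$ in the definition
of $\Omega_\Phi$. For \eqref{B}, write
$u=\left(\begin{smallmatrix}1&ru'\\0&u'\end{smallmatrix}\right)$, which gives
\[
\Omega_\Phi^\vee(t,c)=\prod_{i=2}^n\chi(c_i)^{i-2}
  \int\Gamma_\Phi(t,u'cu'^*)\,\theta_E(u')^{-1}\,du' .
\]
The integrand has compact support in $(t,u')$. Apply Lemma \ref{weil} to
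$D=u'cu'^*$, noting that $(D^{-1})_{11}=1/c_2$ for every $u'$.
\end{proof}

\begin{corollary}\label{both}
For $n\ge1$ and $\Phi\in\Sch_n$, we have $\Omega_\Phi=0$ if and only if
$\Omega^\vee_\Phi=0$.
\end{corollary}

\begin{proof}
For $n=1$, $\Omega_\Phi$ extends to an element of $C_c^\infty(F)$ with Fourier
transform $\Omega^\vee_\Phi$. For $n\ge2$, \eqref{A} shows that $\Omega_\Phi=0$
exactly when all the $\Omega_{\Phi_p}$ vanish, and \eqref{B} that
$\Omega^\vee_\Phi=0$ exactly when all the $\Omega^\vee_{\Phi_p}$ vanish. We
conclude by induction.
\end{proof}

\section{Functions of weight $d$}

\subsection{Statement}

\begin{definition}
Let $d\in\mathbb Z$. An element $\Phi\in\Sch_n$ has weight $d$ if
$\Omega_\Phi(a)=0$ whenever $v(\det a)<d$, and $\Omega^\vee_\Phi(c)=0$ whenever
$v(\det c)<-d$.
\end{definition}

These elements form a vector space. Let $\Lambda_d$ be the set of
$\lambda\in\mathbb Z^n$ with $\lambda_1\le\dots\le\lambda_n$ and
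$\sum\lambda_i=d$. Put $\vp^\lambda=(\vp^{\lambda_1},\dots,\vp^{\lambda_n})$.

\begin{theorem}
If $\Phi\in\Sch_n$ has weight $d$ and $\Omega_\Phi(\vp^\lambda)=0$ for all
$\lambda\in\Lambda_d$, then $\Omega_\Phi=0$.
\end{theorem}

\subsection{Proof of Theorem 1}

The theorem follows from the first assertion below. The second is there to carry
the induction.

\begin{proposition}
Let $\Phi\in\Sch_n$ have weight $d$, with $\Omega_\Phi\ne0$. Let $m$ be the least
value of $v(a_1)$ among the $a$ with $\Omega_\Phi(a)\ne0$.
\begin{enumerate}
\item There is $\lambda\in\Lambda_d$ with $\lambda_1=m$ and
$\Omega_\Phi(\vp^\lambda)\ne0$.
\item There is $c\in(F^\times)^{n-1}$ with $v(\det c)=m-d$ such that
$\Omega^\vee_\Phi(t,c)\ne0$ for all $t\in\pp^{-m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The integer $m$ exists because $a_1$ is an entry of $u^*au$. If $n=1$, then
$\Omega_\Phi$ is supported in $\pp^d$ and its Fourier transform in $\pp^{-d}$. So
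it is a nonzero multiple of the characteristic function of $\pp^d$. Both
assertions follow, with $m=d$ and $c$ empty.

Let $n\ge2$. For $c=(c_2,\dots,c_n)$ consider the function on $F$
\[
h_c(p)=\int_F\Omega^\vee_\Phi(t,c)\psi(pt)\,dt .
\]
If $v(p)<m$, then $\Omega_{\Phi_p}=0$ by \eqref{A}, so $h_c(p)=0$ by Corollary
\ref{both} and \eqref{B}. Moreover the integrand vanishes unless
$v(t)\ge-d-v(\det c)$. Therefore
\begin{equation}\label{U}
h_c\text{ is supported in }\pp^m
\text{ and invariant under translation by }\pp^{\,d+v(\det c)}.
\end{equation}
In particular $h_c=0$ if $v(\det c)<m-d$. By \eqref{A} and \eqref{B}, it follows
that $\Phi_p$ has weight $d-m$ for every $p$ of valuation $m$.

Choose $p$ of valuation $m$ with $\Omega_{\Phi_p}\ne0$. The induction hypothesis
for $\Phi_p$ gives integers $\lambda_2\le\dots\le\lambda_n$ of sum $d-m$ with
\[
\Omega_\Phi(p,\vp^{\lambda_2},\dots,\vp^{\lambda_n})\ne0,
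\]
and an element $c'\in(F^\times)^{n-2}$ with
\begin{equation}\label{IH}
v(\det c')=\lambda_2+m-d,\qquad
\Omega^\vee_{\Phi_p}(c_2,c')\ne0\quad\text{for all }c_2\in\pp^{-\lambda_2}.
\end{equation}
We use \eqref{IH} twice, first with $c_2$ as large as possible, then with $c_2$
close to $0$.

Take $c=(\vp^{-\lambda_2},c')$. Then $v(\det c)=m-d$, and $h_c(p)\ne0$ by
\eqref{B}. By \eqref{U}, $h_c$ is a nonzero multiple of the characteristic
function of $\pp^m$. Fourier inversion gives assertion 2. We also get
$h_c(\vp^m)\ne0$, hence $\Omega_{\Phi_{\vp^m}}\ne0$ by \eqref{B} and Corollary
\ref{both}. So we may suppose that the $p$ chosen above was $\vp^m$. For
assertion 1 it then remains to show that $m\le\lambda_2$.

Let $s\in\pp^{\lambda_2-m}$. Take $c=(c_2,c')$ with $c_2\ne0$ small, and define
$p'$ by
\[
\frac1{p'}=\frac1p+sc_2 .
\]
If $c_2$ is small enough, then $c_2\in\pp^{-\lambda_2}$, $v(p')=m$ and
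$\Phi_{p'}=\Phi_p$. By \eqref{B} and \eqref{IH},
\[
h_c(p')=\psi(s)\,h_c(p),\qquad h_c(p)\ne0 .
\]
On the other hand $p'-p=-pp'sc_2$ has valuation at least
$m+\lambda_2+v(c_2)=d+v(\det c)$, so $h_c(p')=h_c(p)$ by \eqref{U}. Thus $\psi$
is trivial on $\pp^{\lambda_2-m}$, which means that $\lambda_2\ge m$.
\end{proof}

\part{Applications}

\section{The map $\beta:\HH_2\to\HH$}

\subsection{The functions $\phi*\one$ and $f*\one'$}

Let $\HH[d]$ and $\HH_2[d]$ be the subspaces of functions supported on
$v(\det g)=d$. The algebra $\HH$ acts on functions on $\gl(n,F)$, and $\HH_2$ on
functions on $V_n(F_2)$, by
\[
(\phi*\Phi)(x)=\int\phi(g)\,\Phi(g^{-1}x)\,dg,\qquad
(f*\Phi')(x)=\int f(g)\,\Phi'\bigl(g^{-1}x(g^*)^{-1}\bigr)\,dg .
\]
Let $X=\gl(n,\OO)$ and $X'=V_n(F_2)\cap\gl(n,\OO_2)$, with characteristic
functions $\one$ and $\one'$.

\begin{lemma}\label{weight}
Let $\phi\in\HH[d]$ and $f\in\HH_2[d]$.
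\begin{enumerate}
\item The function $\phi*\one$ has weight $d$, and equals $\phi$ where
$v(\det x)=d$.
\item The function $f*\one'$ has weight $2d$, and equals $b'(f)$ where
$v(\det x)=2d$. Elsewhere $b'(f)$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\phi*\one$ is a linear combination of characteristic functions of
lattices $gX$ with $v(\det g)=d$. We have $v\circ\det\ge d$ on $gX$, and
$v\circ\det\ge-d$ on the dual lattice $Xg^{-1}$. Since the determinant is
constant on $N(E)$-orbits, $\phi*\one$ has weight $d$. For $f*\one'$ use in the
same way the lattices $gX'g^*$ and their duals $(g^*)^{-1}X'g^{-1}$.

If $v(\det x)=v(\det g)$, then $g^{-1}x$ is integral only when it lies in $K$.
This completes the proof of 1. If $x\in S$ and $v(\det x)=2v(\det g)$, then by
1.1 the matrix $g^{-1}x(g^*)^{-1}$ is integral exactly when it has the form
$kk^*$ with $k\in K_2$. This requires $x=g_0g_0^*$ for some $g_0$, and then
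means that $g\in g_0HK_2$. Finally
\[
\int_{g_0HK_2}f(g)\,dg=\sum_{h\in H/H\cap K_2}f(g_0h)=b'(f)(x).
\]
The last assertion is clear from the definition of $b'$.
\end{proof}

\subsection{Construction of $\beta$}

For each $m$, only finitely many $\lambda\in\Lambda_d$ have $\lambda_1\ge m$.
Hence $\lambda\mapsto\Omega_\Phi(\vp^\lambda)$ has finite support in $\Lambda_d$
for every $\Phi\in\Sch_n$.

\begin{lemma}\label{triangular}
The map $\phi\mapsto(\Omega_\phi(\vp^\lambda))_{\lambda\in\Lambda_d}$ is a
bijection from $\HH[d]$ onto the space of finitely supported functions on
$\Lambda_d$.
\end{lemma}

\begin{proof}
The characteristic functions $\phi_\mu$ of the sets $K\vp^\mu K$, for
$\mu\in\Lambda_d$, form a basis of $\HH[d]$. On $K\vp^\mu K$, all minors of size
$i$ lie in $\pp^{\mu_1+\dots+\mu_i}$. By \eqref{minor} with $j=i$, we get
$I(\vp^\lambda,\phi_\mu)=0$ unless
$\lambda_1+\dots+\lambda_i\ge\mu_1+\dots+\mu_i$ for all $i$. For $\lambda=\mu$,
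\eqref{minor} forces $u$ to be integral, so $I(\vp^\mu,\phi_\mu)=1$. Thus, for
each $m$, the span of the $\phi_\mu$ with $\mu_1\ge m$ is sent to the functions
supported on the finite set $\{\lambda_1\ge m\}$, by a triangular matrix with
nonzero diagonal.
\end{proof}

For $f\in\HH_2[d]$, let $\beta(f)$ be the unique element of $\HH[2d]$ such that
\[
\Omega_{\beta(f)}(\vp^\lambda)=\Omega_{b'(f)}(\vp^\lambda)
\qquad\text{for all }\lambda\in\Lambda_{2d}.
\]
Extend $\beta$ to $\HH_2$ by linearity.

\begin{proposition}\label{beta}
For every $f\in\HH_2$,
\[
\Omega_{\beta(f)*\one}=\Omega_{f*\one'}
\qquad\text{and}\qquad
\Omega_{\beta(f)}=\Omega_{b'(f)} .
\]
Moreover $\beta$ sends the unit $1_{K_2}$ to the unit $1_K$.
\end{proposition}

\begin{proof}
We may assume that $f\in\HH_2[d]$. By Lemma \ref{weight},
$\Phi=\beta(f)*\one-f*\one'$ has weight $2d$, and $\Omega_\Phi(\vp^\lambda)=0$ for
all $\lambda\in\Lambda_{2d}$. Theorem 1 gives the first identity. Restricting it
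to $v(\det a)=2d$ gives the second.

By Lemma \ref{weight}, $b'(1_{K_2})$ is the characteristic function of
$S\cap K_2$. If $\lambda\in\Lambda_0$ is nonzero, then $\lambda_1<0$, and both
$\Omega_{1_K}$ and $\Omega_{b'(1_{K_2})}$ vanish at $\vp^\lambda$. At the
identity matrix both equal $1$, by \eqref{minor}. So $\beta(1_{K_2})=1_K$.
\end{proof}

The case of the unit element in Theorem 2 is now proved.

\section{The identity $\beta=b$}

\subsection{M\"obius inversion}

For $0\le j\le n$, let $T_j\in\HH[j]$ be $(-1)^jq^{j(j-1)/2}$ times the
characteristic function of $K\diag(\vp I_j,I_{n-j})K$. Define $T'_j\in\HH_2[j]$
in the same way, with $K_2$ and $q^2$. Put
\[
P=\sum_{j=0}^nT_j,\qquad P'=\sum_{j=0}^nT'_j,\qquad \kappa=q^{(n-1)/2}.
\]
By the Satake isomorphism, $\HH_2$ is generated by $T'_1,\dots,T'_n$ and the
inverse of $T'_n$, and
\begin{equation}\label{satake}
\tilde P=\prod_{i=1}^n(1-\kappa z_i),\qquad
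\widetilde{b(P')}=\prod_{i=1}^n(1-\kappa^2z_i^2).
\end{equation}
The first assertion of the next lemma is Tamagawa's \cite{T}.

\begin{lemma}\label{moebius}
We have $P*\one=1_K$. We have $(P'*\one')(x)=0$ for all $x\in S$ with
$v(\det x)>n$.
\end{lemma}

\begin{proof}
For a subspace $U$ of dimension $j$ in a finite vector space over $\mathbb F_Q$,
put $\mu(U)=(-1)^jQ^{j(j-1)/2}$. Let $\ell$ be a line, and let $\mathcal U$ be a
set of subspaces such that $U\in\mathcal U$ if and only if
$U+\ell\in\mathcal U$. Then
\begin{equation}\label{weisner}
\sum_{U\in\mathcal U}\mu(U)=0 .
\end{equation}
Indeed, group the terms according to $U+\ell$. A space of dimension $j+1$
containing $\ell$ arises from itself and from the $Q^j$ complements of $\ell$ in
it, and these terms cancel.

The map $gK\mapsto L=\OO^ng^{-1}$ identifies the cosets in the support of $P$
with the lattices $\OO^n\subset L\subset\vp^{-1}\OO^n$, and
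$P(g)=\mu(L/\OO^n)$ with $Q=q$. The same holds over $\OO_2$ with $Q=q^2$.
Summing over such lattices, we have
\[
(P*\one)(x)=\sum_{Lx\subset\OO^n}\mu(L/\OO^n),\qquad
(P'*\one')(x)=\sum_{LxL^*\subset\OO_2}\mu(L/\OO_2^n).
\]
Both sums are empty unless $x$ is integral, which we now assume.

Consider the first sum. If $x\in K$, only $L=\OO^n$ occurs. If $x\notin K$, there
is a primitive row $y\in\OO^n$ with $yx\in\vp\OO^n$. Adjoining $\vp^{-1}y$ to $L$
does not affect the condition $Lx\subset\OO^n$, so the sum vanishes by
\eqref{weisner}.

Consider the second sum. If $v(\det x)>n$, some elementary divisor of $x$ is
divisible by $\vp^2$. So there is a primitive row $y\in\OO_2^n$ with
$yx\in\vp^2\OO_2^n$. For the Hermitian form $x$, the vector $\vp^{-1}y$ pairs
integrally with all of $\vp^{-1}\OO_2^n$. Adjoining it to $L$ does not affect the
condition $LxL^*\subset\OO_2$, and \eqref{weisner} applies again.
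\end{proof}

\subsection{Proof of Theorem 2}

\begin{proposition}\label{equal}
We have $\beta=b$.
\end{proposition}

\begin{proof}
Let $f\in\HH_2[d]$, and put
\[
B=\beta(f*P')=\sum_{j=0}^n\beta(f*T'_j).
\]
The $j$-th term lies in $\HH[2d+2j]$. By Proposition \ref{beta},
$\Omega_{B*\one}=\Omega_{f*(P'*\one')}$. By Lemma \ref{moebius}, this function
vanishes where $v(\det a)>2d+n$.

The restriction of $B*\one$ to $v(\det x)=k$ is an element of $\HH[k]$. It is
zero for $k<2d$, and by Lemma \ref{triangular} it is also zero for $k>2d+n$. So
the restriction of $B*\one$ to $\GL(n,F)$ is an element $C$ of $\HH$. Since $\HH$
is commutative, on $\GL(n,F)$ we have
\[
P*C=B*(P*\one)=B .
\]

By \eqref{satake}, the Laurent polynomial $\tilde B$ is thus divisible by each
$1-\kappa z_i$. All its terms have even total degree, so
$\tilde B(-z)=\tilde B(z)$, and it is also divisible by each $1+\kappa z_i$.
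These $2n$ factors are pairwise non-associate primes. Hence
\[
\tilde B=R\prod_{i=1}^n(1-\kappa^2z_i^2)=R\cdot\widetilde{b(P')}
\]
for some Laurent polynomial $R$. The degrees occurring in $\tilde B$ lie between
$2d$ and $2d+2n$, while the product has lowest degree $0$ and highest degree
$2n$. So $R$ is homogeneous of degree $2d$. Comparing terms of degree $2d$ gives
$R=\widetilde{\beta(f)}$. Comparing terms of degree $2d+2j$ then gives
\[
\beta(f*T'_j)=\beta(f)*b(T'_j)\qquad(1\le j\le n).
\]
Replacing $f$ by $f*(T'_n)^{-1}$, we get the same relation for $(T'_n)^{-1}$.
These elements generate $\HH_2$, and $\beta(1_{K_2})=1_K$. Therefore $\beta=b$.
\end{proof}

\begin{theorem}
For every $f\in\HH_2$ and every diagonal $a\in\GL(n,F)$,
\[
I(a,b(f))=(-1)^{v(\Delta_1\cdots\Delta_{n-1})}J(a,b'(f)).
\]
\end{theorem}

\begin{proof}
Propositions \ref{beta} and \ref{equal} give
$\Omega_{b(f)}(a)=\Omega_{b'(f)}(a)$. Divide by $|\Delta_1\cdots\Delta_{n-1}|$.
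\end{proof}

In \cite{N2} the theorem is also stated for the characters in which $u_{i,i+1}$
is multiplied by a unit $\alpha_i\in\OO^\times$. That form follows at once.
Choose a diagonal $\tau\in K$ with $\tau_i/\tau_{i+1}=\alpha_i$. The substitution
$u\mapsto\tau^{-1}u\tau$ turns the two integrals into $I(a\tau^{-2},b(f))$ and
$J(a\tau^{-2},b'(f))$, and the sign is the same for $a\tau^{-2}$ as for $a$.

\section{The orbit of $w_0$}

\subsection{The functions $W_\Phi$}

We return to the notation of Section 1. Let $Y_n$ be the space of $y\in V_n$ with
$y_{ij}=0$ for $i+j\le n+1$. Its dimension over $F$ is $\nu_n=n(n-1)/2$. Put
$\sigma(y)=\sum_{i+j=n+2}y_{ij}$. Matrix multiplication shows that, for
$u\in N(E)$,
\[
u^*w_0u=w_0+y\quad\text{with }y\in Y_n,\qquad\theta_E(u)=\psi(\sigma(y)).
\]

Let $\xi$ be supported on the $k$-th superdiagonal, $k\ge1$. Acting on
$w_0+Y_n$, the element $1+\xi$ adds $w_0\xi+(w_0\xi)^*$ to the antidiagonal
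$i+j=n+1+k$, and does not change the earlier antidiagonals. Since
$\Tr\OO_E=\OO$, induction on $k$ shows that $N(E)$ is transitive on $w_0+Y_n$,
and that $N(\OO_E)$ is transitive on its integral points. The action is by
unipotent affine maps, so it preserves $dy$. Thus $dy$ is the quotient measure on
the orbit.

For $a\in F^\times$, put
\[
W_\Phi(a)=\chi(a)^{\nu_n}\int_{Y_n}\Phi(a(w_0+y))\,\psi(\sigma(y))\,dy .
\]
By the above, the integral is $I(w_0a,\Phi)$ for $E=F\times F$ and
$J(w_0a,\Phi)$ for $E=F_2$. Put $\check\Phi(x)=\hat\Phi(w_0xw_0)$, and let
$W^\vee_\Phi$ be the function $W_{\check\Phi}$ formed with $\psi^{-1}$ in place
of $\psi$ in the last integral. We extend both constructions to $\Sch_n$ by
linearity.

\begin{lemma}\label{singular}
Let $n\ge2$, $\Phi\in\Sch_n$ and $a\in F^\times$. Put $\delta=-a$ if $n=2$, and
$\delta=0$ if $n>2$. For all sufficiently small $p\in F^\times$,
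\[
W_\Phi(a)=|a|^{1-n}\,\psi(\delta/p)\,W^\vee_{\Phi_p}(-a^{-1}).
\]
\end{lemma}

\begin{proof}
We may take $\Phi$ in one summand. Let $w$ be the antidiagonal permutation matrix
of size $n-1$, and $w'=\diag(0,w)$, so that $\sigma(y)=\tr(w'y)$. The orthogonal
$Y_n^\perp$ consists of the Hermitian matrices supported on $i+j\le n+1$. By
Fourier inversion,
\[
W_\Phi(a)=\chi(a)^{\nu_n}|a|^{-\nu_n}
 \int_{-a^{-1}w'+Y_n^\perp}\hat\Phi(x)\,\psi(a\tr w_0x)\,dx .
\]
We parametrize the domain by $(t,r,y)\in F\times E^{n-1}\times Y_{n-1}$, putting
\[
x=\begin{pmatrix}t+D[r]&rD\\ Dr^*&D\end{pmatrix},\qquad D=-a^{-1}(w+wyw).
\]
Then $\chi(\det D)=\chi(a)^{1-n}$ and
$dx=\chi(\det D)^2|a|^{-\nu_{n-1}}\,dt\,dr\,dy$. The last column of $D$ is
$-a^{-1}\,\tp(1,0,\dots,0)$. It follows that $a\tr w_0x=-\Tr r_1-\sigma(y)$ and
that $(D^{-1})_{11}=\delta$. Using $\nu_n=\nu_{n-1}+n-1$ and $\chi(a)^2=|a|^2$,
we obtain
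\[
W_\Phi(a)=|a|^{1-n}\chi(-a^{-1})^{\nu_{n-1}}
 \int_{Y_{n-1}}\int_F\Gamma_\Phi(t,D)\,\psi(-\sigma(y))\,dt\,dy .
\]
The parametrization is a homeomorphism onto a closed subset of $V_n$, so the
integrand has compact support. For small $p$ we may therefore insert the factor
$\psi(pt)$. Lemma \ref{weil} gives the formula.
\end{proof}

\subsection{Proof of Theorem 3}

\begin{proposition}\label{density}
If $\Phi\in\Sch_n$ and $\Omega_\Phi=0$, then $W_\Phi=0$.
\end{proposition}

\begin{proof}
We use induction on $n$, for $\psi$ and $\psi^{-1}$ together. For $n=1$ we have
$W_\Phi=\Omega_\Phi$. Let $n\ge2$, $p\in F^\times$ and $\Xi=\Phi_p$. By \eqref{A}
and Corollary \ref{both}, $\Omega^\vee_\Xi=0$. With $w$ as above, the
substitution $u\mapsto wu^*w$ shows that $\Omega^\vee_\Xi(c)$ is the integral
$\Omega_{\check\Xi}(wcw)$ formed with $\psi^{-1}$. The induction hypothesis,
applied to $\check\Xi$, gives $W^\vee_\Xi=0$. Lemma \ref{singular} now shows that
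$W_\Phi=0$.
\end{proof}

\begin{theorem}
For every $f\in\HH_2$ and every $a\in F^\times$,
\[
I(w_0a,b(f))=(-1)^{v(a)n(n-1)/2}J(w_0a,b'(f)).
\]
\end{theorem}

\begin{proof}
By Theorem 2, Proposition \ref{density} applies to $\Phi=b(f)-b'(f)$. Divide the
equality $W_{b(f)}(a)=W_{b'(f)}(a)$ by $|a|^{\nu_n}$.
\end{proof}

\end{document}
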